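\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lem}[prop]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Sharp bounds for commensurable fibrations]{Sharp bounds for the number of commensurable fibrations on a hyperbolic 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~57K32. Secondary~22E40, 57M10}

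\begin{document}

\begin{abstract}
We determine how many pairwise commensurable fibrations a hyperbolic 3-manifold $M$ can have in terms of its volume. There are at most $2\vol(M)/v_0$, where $v_0=0.03905\ldots$ is the least volume of an orientable hyperbolic 3-orbifold. Apart from finitely many possible exceptions $M$, at most $\vol(M)/v_0$ of them are mutually non-symmetric. Both bounds are attained by infinitely many closed manifolds. Every hyperbolic 3-manifold has covers with linearly many non-symmetric but commensurable fibrations on a single fibered face. We also find the maximal order of the number of Euler characteristics of the fibers. In particular, we obtain closed manifolds with commensurable fibrations of different genera, as asked for by Calegari, Sun and Wang.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, a hyperbolic 3-manifold is connected, orientable, complete and of finite volume. If such a manifold $M$ fibers over the circle and $b_1(M)\geq2$, then it does so in infinitely many ways, and the fibrations are organized into the open cones over the fibered faces of the Thurston norm ball \cite{Thu.norm}. We call these the \emph{fibered cones}. We regard a fibration as a foliation by fibers up to isotopy, or equivalently as a pair $\pm\omega$ of primitive fibered classes in $H^1(M;\Z)$. Calegari, Sun and Wang proposed the following way of comparing fibrations.

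\begin{defi}[\cite{CSW}]
Two fibrations $\mathcal F_1,\mathcal F_2$ on $M$ are \emph{commensurable} if there are finite coverings $p_1,p_2:\widetilde M\to M$ such that $p_1^{-1}(\mathcal F_1)$ and $p_2^{-1}(\mathcal F_2)$ are isotopic.
\end{defi}

This is equivalent to commensurability of the monodromies, see \cite[\S2]{Mas1}. The obvious examples are \emph{symmetric} fibrations, those which differ by a self-homeomorphism of $M$. Consider families of pairwise commensurable fibrations on $M$, and let
\begin{itemize}
\item $\nu(M)$ be the largest size of such a family,
\item $\nu_s(M)$ be the largest size of one whose members are mutually non-symmetric, and
\item $\nu_\chi(M)$ be the largest size of one whose fibers have distinct Euler characteristics.
\end{itemize}
Thus $\nu_\chi\leq\nu_s\leq\nu$. These numbers are finite, because each commensurability class of fibrations has a unique minimal element \cite{CSW,Mas1}.

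In \cite[Remark 3.9]{CSW} the question was raised whether commensurable fibrations on a closed manifold can have fibers of different genera. Masai \cite{Mas1} found cusped manifolds with two commensurable fibrations in one fibered cone whose fibers have different Euler characteristics. He later produced any number of such fibrations, on covers of specially constructed link complements and without a volume estimate \cite{Mas2}. In the other direction, McReynolds and Wen \cite[Corollary 4.1]{MW} recently bounded the number of coverings between arithmetic orbifolds by a polynomial in the volume. Applied to the minimal element, their argument gives $\nu(M)=O(\vol(M)^6)$.

We show that the true growth is linear, and we find the constants. Let $v_0=0.03905\ldots$ be the least volume of an orientable hyperbolic 3-orbifold \cite{GM,MM}.

\begin{thm}\label{thm.sharp}
\leavevmode
\begin{enumerate}
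\item Every hyperbolic 3-manifold $M$ satisfies $\nu(M)\leq 2\vol(M)/v_0$.
\item All but finitely many hyperbolic 3-manifolds $M$, including all non-arithmetic ones, satisfy $\nu_s(M)\leq \vol(M)/v_0$.
\end{enumerate}
Each of the two inequalities is an equality for infinitely many closed manifolds.
\end{thm}

We do not know whether there are any exceptions in (2), see Remark \ref{rmk.exceptions}. The next theorem shows that linear growth occurs over every fibered face of every manifold.

\begin{thm}\label{thm.cone}
Let $\KK_0$ be a fibered cone of a hyperbolic 3-manifold $M_0$. For arbitrarily large $n$ there is a covering $M\to M_0$ of degree $2n$ such that $M$ has $n$ mutually non-symmetric but commensurable fibrations in the fibered cone containing the pull-back of $\KK_0$.
\end{thm}

The number of Euler characteristics grows much more slowly, like the divisor function.

\begin{thm}\label{thm.genus}
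As $V\to\infty$,
\[
\max_{\vol(M)\leq V}\nu_\chi(M)=\exp\Big((\log 2+o(1))\frac{\log V}{\log\log V}\Big).
\]
For any $M_0$ and $\KK_0$ as in Theorem \ref{thm.cone}, the same formula holds if one allows only covers $M$ of $M_0$, and only fibrations in the fibered cone containing the pull-back of $\KK_0$.
\end{thm}

Every hyperbolic 3-manifold has a fibered finite cover \cite{Ago,Wis}, so these constructions apply to a cover of any given manifold. For closed $M_0$, Theorem \ref{thm.genus} gives arbitrarily many commensurable fibrations of distinct genera, and this answers the question of \cite{CSW}.

After some preliminaries in \S\ref{sec.pre}, we prove the upper bounds of Theorem \ref{thm.sharp} in \S\ref{sec.upper}. The difficulty lies with arithmetic manifolds, whose commensurators are dense. As in \cite{MW}, we pass to $\pp$-adic closures and use Bruhat--Tits trees. We then bound translation lengths rather than count fixed facets, and a separate argument accounts for the symmetries of $M$. The examples are constructed in \S\ref{sec.ex}. Two ideas there come from \cite{Mas1,Mas2}: perturbing an invariant class inside its fibered cone, and separating symmetric fibrations by a cyclic cover.

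\section{Preliminaries}\label{sec.pre}
\subsection{Lattices}
A \emph{lattice} is a discrete subgroup $\Delta<\mathrm{Isom}(\HH)$ of finite covolume $\vol(\Delta)$. It may contain torsion and orientation-reversing elements. We write $N(\Delta)$ for its normalizer and $N^+(\Delta)$ for the orientation-preserving part of $N(\Delta)$. Both are lattices. We use the following facts.
\begin{itemize}
\item[(L1)] Orientation-preserving lattices have covolume at least $v_0$, so all lattices have covolume at least $v_0/2$. An index two extension of the Coxeter group $[3,5,3]$ is cocompact and has covolume $v_0/2$ \cite{GM,MM}.
\item[(L2)] A lattice $\Delta$ lies in only finitely many lattices. Indeed, by (L1) each of them normalizes one of the finitely many subgroups of $\Delta$ of a bounded index.
\item[(L3)] The commensurator of a non-arithmetic lattice is a lattice \cite{Mar}. Up to conjugacy, there are only finitely many arithmetic lattices of covolume below a given bound \cite{Bor}.
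\end{itemize}

Fix a commensurability class of lattices. We denote by $\LL$ the set of its orientation-preserving members, by $\CC<\mathrm{Isom}(\HH)$ its commensurator, and by $\CC^+$ the orientation-preserving part of $\CC$. Put
\[
v=\min_{\Delta\in\LL}\vol(\Delta)\geq v_0,\qquad \epsilon=[\CC:\CC^+]\in\{1,2\}.
\]

\subsection{Fibrations and the commensurator}
A \emph{virtual class} is a homomorphism to $\Q$ defined on a lattice in our class, two such being identified if they agree on a smaller lattice. Each $H^1(\Delta;\Q)$ is a subspace of the vector space of virtual classes. The group $\CC$ acts on this space by $(g\omega)(\gamma)=\omega(g^{-1}\gamma g)$, and $H^1(\Delta;\Q)$ is the subspace fixed by $\Delta$. We write $[\omega]$ for the line spanned by $\omega$.

\begin{lem}\label{lem.dict}
Let $\omega,\omega'$ be fibered classes on $M=\HH/\Gamma$, where $\Gamma\in\LL$.
\begin{enumerate}
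\item The two fibrations are commensurable if and only if $g[\omega]=[\omega']$ for some $g\in\CC$. They are symmetric if and only if this holds for some $g\in N(\Gamma)$.
\item The stabilizer of $[\omega]$ in $\CC$ is a lattice, and it acts on $\omega$ by $\pm1$.
\end{enumerate}
\end{lem}
\begin{proof}
A fibration is determined up to isotopy by the line of its class \cite{Thu.norm}, so (1) follows from Mostow--Prasad rigidity. Part (2) is a form of the theorem on minimal elements in \cite{CSW,Mas1}. Alternatively, the stabilizer contains $\Gamma$ and commensurates the fiber group, and a finitely generated Zariski dense Kleinian group of infinite covolume has discrete commensurator \cite{Mj}. The action on $[\omega]$ has finite image in $\Q^\times$, since $\Gamma$ acts trivially.
\end{proof}

We also recall that under a finite covering, the pull-back of a fibered cone is contained in a single fibered cone.

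\section{Upper bounds}\label{sec.upper}
\subsection{Counting conjugates}
Taking $\LL$ as a basis of neighborhoods of the identity makes $\CC^+$ a topological group with locally compact completion. Compact open subgroups of the completion correspond to members of $\LL$, and compact open subsets correspond to finite unions of cosets of members of $\LL$. We do not distinguish between them in the notation. Let $\mu$ be the Haar measure with
\[
\mu(\Delta)=v/\vol(\Delta)\leq1\qquad(\Delta\in\LL).
\]
It is bi-invariant, because conjugate lattices have the same covolume. For $\Gamma,\Lambda\in\LL$ put
\[
S(\Gamma,\Lambda)=\{g\in\CC^+\mid \Gamma\subset g\Lambda g^{-1}\}.
\]
This set is invariant under $N^+(\Gamma)$ on the left and $N^+(\Lambda)$ on the right. By (L2), it is a finite union of cosets $g\Lambda$.

\begin{prop}\label{prop.count}
Let $\Gamma,\Lambda\in\LL$, $S=S(\Gamma,\Lambda)$ and $d=\vol(\Gamma)/\vol(\Lambda)$.
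\begin{enumerate}
\item We have $\mu(S)\leq d$.
\item If $\mu(S)>d/2$, then $N^+(\Gamma)\backslash S/\Lambda$ has at most $A$ elements, where $A$ depends only on $\LL$.
\end{enumerate}
\end{prop}

We may assume $S\neq\emptyset$. Replacing $\Lambda$ by $g\Lambda g^{-1}$ replaces $S$ by $Sg^{-1}$, so we may also assume that $1\in S$ and $d=[\Lambda:\Gamma]$. In the non-arithmetic case $\mu(\CC^+)=1$, which gives (1). Moreover $\mu(S)>d/2$ then forces $d=1$ and $S=N^+(\Gamma)$, so (2) holds with $A=1$. The arithmetic case occupies the next three subsections.

\subsection{Automorphisms of a tree}
Let $T$ be a simplicial tree with edges of length one. For an automorphism $t$, let $\ell(t)=\min_{x\in T}\dist(x,tx)$, where $x$ ranges over all points of $T$. The following lemma is a relative of the formula of Breuillard and Fujiwara for the joint minimal displacement \cite[Proposition 4.4]{BF}.

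\begin{lem}\label{lem.tree}
Let $S$ be a non-empty set of automorphisms of $T$ such that $Sx$ is finite for all $x\in T$. Let $n$ be an integer with $\ell(g^{-1}h)\leq n$ for all $g,h\in S$. Then $\diam(Sx)\leq n$ for some $x$ which is a vertex or the midpoint of an edge.
\end{lem}
\begin{proof}
On each edge of the barycentric subdivision $T'$, each function $x\mapsto\dist(gx,hx)$ is affine, and its values at the two ends are integers differing by at most one. Hence the minimum of $\diam(Sx)$ over an edge of $T'$ lies in $\frac12\Z$, and $\diam(Sx)$ attains a minimum $D$ on $T$, at a point $x$ say. If one of these affine functions is at most $n$ at an interior point of an edge of $T'$, then it is at most $n$ on the whole edge. It therefore suffices to show that $D\leq n$.

Suppose $D>n$. Let $y$ be the center of $Sx$, so that $Sx$ lies in the ball of radius $D/2$ about $y$. Call $g\in S$ \emph{extreme} if $\dist(gx,y)=D/2$. For such $g$, let $u(g)$ be the direction at $x$ which $g$ sends to the direction from $gx$ towards $y$.

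Let $g,h$ be extreme, with $gx$ and $hx$ in different components of $T\setminus\{y\}$, and put $t=g^{-1}h$. The segments $[x,tx]$ and $[x,t^{-1}x]$ have length $D$ and leave $x$ in the directions $u(g)$ and $u(h)$. If these directions were different, $x$ would lie on an axis of $t$, and $\ell(t)=D>n$. So $u(g)=u(h)$. The points $gx$ with $g$ extreme meet at least two components of $T\setminus\{y\}$, and it follows that $u$ is constant. If we move $x$ slightly in this common direction, then all of $Sx$ comes within distance less than $D/2$ of $y$. This contradicts the minimality of $D$.
\end{proof}

Define $b_q(0)=1$, $b_q(1)=2$ and $b_q(n+2)=q\,b_q(n)+2$. In the $(q+1)$-regular tree, $b_q(n)$ is the number of vertices in a ball of radius $n/2$, centered at a vertex if $n$ is even and at a midpoint if $n$ is odd. The recursion gives, for $q\geq2$,
\begin{equation}\label{eq.b}
b_q(n)\leq\min\{q^n,\,4q^{n/2}\}.
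\end{equation}

\subsection{Arithmetic lattices}
Suppose now that $\LL$ is arithmetic. We recall its description from \cite{Bor} and \cite[Chapters 6--8 and 11]{MR}. There is a quaternion algebra $B$ over a number field $k$ with $\CC^+=B^\times/k^\times$. Let $\pp$ range over the primes of $k$ at which $B$ splits, and let $q_\pp$ be the norm of $\pp$. Then $\CC^+$ maps to $\mathrm{PGL}_2(k_\pp)$, and so acts on the $(q_\pp+1)$-regular Bruhat--Tits tree $T_\pp$, with translation length function $\ell_\pp$.

A maximal order of $B$ determines a family of vertices $(o_\pp)$. Each element of $\CC^+$, and each member of $\LL$, fixes $o_\pp$ for almost all $\pp$. By a \emph{position} we mean a family $x=(x_\pp)$ of vertices or midpoints with $x_\pp=o_\pp$ for almost all $\pp$. Its stabilizer $C_x<\CC^+$ belongs to $\LL$. The strong approximation theorem says that if a position $y$ consists of vertices and $P$ is a finite set of primes, then the elements of $B$ of norm one fixing $y$ are dense in $\prod_{\pp\in P}\mathrm{Stab}_{\mathrm{SL}_2(k_\pp)}(y_\pp)$. In particular, the closure of any member of $\LL$ in $\prod_{\pp\in P}\mathrm{PGL}_2(k_\pp)$ is compact and open.

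\begin{lem}\label{lem.box}
Let $Z$ be a compact open set and $x$ a position. Suppose $\diam(Zx_\pp)\leq m_\pp$ for all $\pp$, where the $m_\pp\geq0$ are integers and almost all are zero. Then $\mu(Z)\leq\prod_\pp b_{q_\pp}(m_\pp)$.
\end{lem}
\begin{proof}
Let $J$ be the set of primes for which $x_\pp$ is a midpoint. Form a position $y$ by replacing each such midpoint with an endpoint of its edge. Then $C_x\cap C_y$ has index at most $2^{|J|}$ in $C_x$. By strong approximation it has index $\prod_{\pp\in J}(q_\pp+1)$ in $C_y$. Since $\mu(C_y)\leq1$, we get
\[
\mu(C_x)\leq\prod_{\pp\in J}\frac{2}{q_\pp+1}.
\]
The set $Z$ is covered by at most $\prod_\pp|Zx_\pp|$ cosets of $C_x$. A set of diameter $m$ in a tree lies in a ball of radius $m/2$. Thus a set of vertices of diameter $m$ has at most $b_q(m)$ elements, and it remains to check that a set of midpoints of diameter $m$ has at most $\frac{q+1}{2}b_q(m)$. If $m=2r+1$, the ball is centered at a vertex and contains $(q+1)(1+\dots+q^r)=\frac{q+1}2b_q(m)$ midpoints. If $m=2r$, it is centered at a midpoint and contains $1+2q\sigma$ midpoints, where $\sigma=\sum_{0\leq i<r}q^i$. This is at most $\frac{q+1}2\big(1+(q+1)\sigma\big)=\frac{q+1}2b_q(m)$.
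\end{proof}

Return to $\Gamma\subset\Lambda$ and $S=S(\Gamma,\Lambda)$, and put
\[
n_\pp=\max_{g,h\in S}\ell_\pp(g^{-1}h).
\]
The set $So_\pp$ is finite, and equals $\{o_\pp\}$ for almost all $\pp$. So the $n_\pp$ are finite and almost all of them vanish.

\begin{lem}\label{lem.index}
We have $\prod_\pp q_\pp^{n_\pp}\leq d$.
\end{lem}
\begin{proof}
Let $\pp_1,\dots,\pp_j$ be the primes with $n_\pp>0$, and let $G_i=\mathrm{PGL}_2(k_{\pp_i})$. Let $U\subset V$ be the closures of $\Gamma\subset\Lambda$ in $G_1\times\dots\times G_j$. Let $U_i$ be the projection to $G_i$ of $U\cap(G_1\times\dots\times G_i)$, and define $V_i$ in the same way. These are compact open subgroups of $G_i$, and
\[
\prod_i[V_i:U_i]=[V:U]\leq d.
\]
Moreover $U_i\subset gV_ig^{-1}$ for every $g\in S$.

Fix $i$ and write $q=q_{\pp_i}$, $n=n_{\pp_i}$. Choose $g,h\in S$ such that $t=g^{-1}h$ has translation length $n$ on $T_{\pp_i}$. Put $\delta(t)=|V_itV_i/V_i|=[V_i:V_i\cap tV_it^{-1}]$. The group $V_i\cap tV_it^{-1}$ contains $g^{-1}U_ig$, and $G_i$ is unimodular. Hence $\delta(t)\leq[V_i:U_i]$.

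It remains to see that $\delta(t)\geq q^n$, which is a case of the lower bound given by Willis's scale function \cite{Wil}. Let $z$ be a vertex on the axis of $t$. The set $V_it^mV_i$ consists of at most $\delta(t)^m$ cosets of $V_i$, so $|V_it^mz|\leq\delta(t)^m|V_iz|$. On the other hand, the stabilizer of $z$ in $G_i$ is commensurable with $V_i$ and acts transitively on the sphere of radius $mn$ about $z$. So $|V_it^mz|\geq cq^{mn}$, with $c>0$ independent of $m$. Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.count} (1)]
Lemma \ref{lem.tree} gives a position $x$ with $\diam(Sx_\pp)\leq n_\pp$ for all $\pp$; here we take $x_\pp=o_\pp$ whenever $S$ fixes $o_\pp$. By Lemma \ref{lem.box}, (\ref{eq.b}) and Lemma \ref{lem.index},
\begin{equation}\label{eq.chain}
\mu(S)\leq\prod_\pp b_{q_\pp}(n_\pp)\leq\prod_\pp q_\pp^{n_\pp}\leq d.\qedhere
\end{equation}
\end{proof}

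\subsection{Large sets of conjugators force symmetries}
We now show that if $S$ has more than half of the largest possible measure, then $\Gamma$ has a large normalizer.

\begin{proof}[Proof of Proposition \ref{prop.count} (2)]
Suppose $\mu(S)>d/2$. By (\ref{eq.chain}), each ratio $b_{q_\pp}(n_\pp)/q_\pp^{n_\pp}$ exceeds $1/2$, so $q_\pp^{n_\pp}<64$ by (\ref{eq.b}). Hence $d<2\mu(S)\leq2\cdot64^j$, where $j$ is the number of primes of $k$ of norm less than $64$. Thus $d$ is bounded in terms of $\LL$. Each double coset has measure at least $\mu(N^+(\Gamma))$, and $\mu(S)\leq d$. It therefore suffices to bound $\mu(N^+(\Gamma))$ from below by a positive function of $d$.

Let $Z=(S\cup S^{-1})^4$. Since $1\in S$, every element of $S\cup S^{-1}$ moves $x_\pp$ by at most $n_\pp$. So $\diam(Zx_\pp)\leq8n_\pp$, and $\mu(Z)\leq d^8$ by Lemmas \ref{lem.box} and \ref{lem.index}. Put
\[
r=\lfloor\log_2d\rfloor,\qquad \kappa=(d/8)^{r+1}d^{-8r}.
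\]

\emph{Case 1: every $\Gamma'\in\LL$ with $\Gamma'\supsetneq\Gamma$ satisfies $\mu(S\setminus S(\Gamma',\Lambda))\geq d/8$.}
Choose $g_0,\dots,g_r\in S$ one after another. Whenever the intersection $\Gamma'$ of the groups $g_i\Lambda g_i^{-1}$ chosen so far is larger than $\Gamma$, choose the next element outside $S(\Gamma',\Lambda)$. This at least halves the index of $\Gamma$ in the intersection, so we end with $\Gamma$. Hence the set of tuples in $S^{r+1}$ with
\begin{equation}\label{eq.int}
\bigcap_{i=0}^rg_i\Lambda g_i^{-1}=\Gamma
\end{equation}
has measure at least $(d/8)^{r+1}$. Substitute $g_i=g_0t_i$, where $t_1,\dots,t_r\in Z$. By Fubini's theorem, for some fixed $t_1,\dots,t_r$ the set of $g_0$ satisfying (\ref{eq.int}) has measure at least $\kappa$. If both $g_0$ and $hg_0$ satisfy it, then $h\Gamma h^{-1}=\Gamma$. Therefore $\mu(N^+(\Gamma))\geq\kappa$.

\emph{Case 2: some $\Gamma'\supsetneq\Gamma$ in $\LL$ satisfies $\mu(S\setminus S(\Gamma',\Lambda))<d/8$.}
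The subset $S'=S(\Gamma',\Lambda)$ of $S$ then has measure greater than $3d/8$. For every lattice $\Lambda'\subsetneq\Lambda$, part (1) gives $\mu(S(\Gamma',\Lambda'))\leq d/4$, so $\mu(S'\setminus S(\Gamma',\Lambda'))\geq d/8$. Choose $g_0,\dots,g_r\in S'$ one after another. Whenever the group $\Lambda'$ generated by the groups $g_i^{-1}\Gamma'g_i$ chosen so far is smaller than $\Lambda$, choose the next element outside $S(\Gamma',\Lambda')$. As before, the set of tuples for which these groups generate $\Lambda$ has measure at least $(d/8)^{r+1}$. Substitute $g_i=t_ig_0$ with $t_i\in Z$. If, for fixed $t_1,\dots,t_r$, both $g_0$ and $g_0h$ give such a tuple, then $h^{-1}\Lambda h=\Lambda$. Therefore $\mu(N^+(\Lambda))\geq\kappa$.

The intersection of all $g\Lambda g^{-1}$ with $g\in S$ equals $\Gamma$, since otherwise (1) would give $\mu(S)\leq d/2$. So (\ref{eq.int}) holds for some $g_0,\dots,g_r\in S$, and $N^+(\Gamma)$ contains the intersection of the $r+1$ groups $g_iN^+(\Lambda)g_i^{-1}$. Each of them lies in $SS^{-1}$ and has measure at least $\kappa$. Any two compact open subgroups $H,H'\subset SS^{-1}$ satisfy
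\[
\mu(H\cap H')=\frac{\mu(H)\mu(H')}{\mu(HH')}\geq\mu(H)\mu(H')\,d^{-8}.
\]
It follows that $\mu(N^+(\Gamma))\geq\kappa^{r+1}d^{-8r}$.
\end{proof}

\subsection{Bounds for fibrations}
\begin{thm}\label{thm.class}
Every hyperbolic 3-manifold $M=\HH/\Gamma$ with $\Gamma\in\LL$ satisfies
\[
\nu(M)\leq\epsilon\,\frac{\vol(M)}{v},\qquad \nu_s(M)\leq\epsilon\max\Big\{A,\frac{\vol(M)}{2v}\Big\}.
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem.dict}, a family of pairwise commensurable fibrations meets at most $\epsilon$ orbits of $\CC^+$. Consider one of these orbits. Let $[\omega]$ be a fibration in it, and let $\Lambda\in\LL$ be its stabilizer in $\CC^+$. If $g[\omega]$ is a fibration of $M$, then $\Gamma$ fixes it, so $g\in S=S(\Gamma,\Lambda)$. Thus the fibrations in this orbit inject into $S/\Lambda$, which has
\[
\frac{\mu(S)}{\mu(\Lambda)}=\frac{\mu(S)}{d}\cdot\frac{\vol(M)}{v}
\]
elements. Fibrations in the same double coset of $N^+(\Gamma)\backslash S/\Lambda$ are symmetric. Both bounds now follow from Proposition \ref{prop.count}.
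\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm.sharp}]
Part (1) follows from $\epsilon\leq2$ and $v\geq v_0$.

For (2), first let $M$ be non-arithmetic, and let $\Lambda\supset\Gamma$ be the stabilizer in $\CC$ of a fibration. If $\Lambda=\Gamma$, then every commensurable fibration on $M$ is obtained from it by an element of $N(\Gamma)$, and so is symmetric to it. Otherwise there are at most $[\CC:\Lambda]\leq\vol(M)/(2\vol(\CC))$ commensurable fibrations. In both cases the bound follows from (L1).

Now let $M$ be arithmetic. If $v\geq2v_0$, then $\nu_s(M)\leq\nu(M)\leq\vol(M)/v_0$. By (L3), only finitely many commensurability classes remain. In each of them, Theorem \ref{thm.class} gives the bound once $\vol(M)\geq2Av$, and by (L3) this excludes only finitely many manifolds.
\end{proof}

\begin{rmk}\label{rmk.exceptions}
For $q\geq4$ and $n\geq1$ we have $b_q(n)\leq q^n/2$. So if $B$ splits at no prime of norm $2$ or $3$, then $\mu(S)>d/2$ forces all $n_\pp=0$ and $d=1$, and we may take $A=1$. We have not decided whether the remaining classes with $v<2v_0$ contain an exception to Theorem \ref{thm.sharp} (2).
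\end{rmk}

\section{Manifolds with many commensurable fibrations}\label{sec.ex}
\subsection{Faithful actions on cohomology}
In this subsection $C$ is any lattice, and $\Gamma_0$ is a torsion-free, orientation-preserving normal subgroup of finite index in $C$. Our goal is the following.

\begin{prop}\label{prop.faithful}
There are normal subgroups $\Lambda$ of $C$, contained in $\Gamma_0$ and of arbitrarily large finite index, such that
\begin{enumerate}
\item no non-trivial element of $C/\Lambda$ acts on $H^1(\Lambda;\Q)$ as $1$ or $-1$, and
\item some element of $H^1(\Lambda;\mathbb F_2)$ has trivial stabilizer in $C/\Lambda$.
\end{enumerate}
\end{prop}

We need three results on virtually special groups, by which we mean virtually compact special groups. Closed hyperbolic 3-manifold groups are virtually special \cite{Ago}. If $H$ is a quasiconvex subgroup of a virtually special hyperbolic group, then some finite index subgroup retracts onto a finite index subgroup of $H$ \cite{HW}. Finally, Wise's malnormal special quotient theorem \cite{Wis,AGM} states that if $P_1,\dots,P_m$ is an almost malnormal family of quasiconvex subgroups of a virtually special hyperbolic group $\Pi$, then there are finite index subgroups $\dot P_i<P_i$ such that $\Pi/\langle\!\langle P_1',\dots,P_m'\rangle\!\rangle$ is hyperbolic and virtually special for all finite index $P_i'\lhd P_i$ contained in $\dot P_i$. Our use of it is modeled on Wise's proof of omnipotence in \cite{Wis}.

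\begin{lem}\label{lem.free}
There are a finite index subgroup $\Gamma_1<\Gamma_0$, normal in $C$, and an epimorphism $\varphi$ from $\Gamma_1$ to a non-abelian free group $F$, such that the normalizer of $\ker\varphi$ in $C$ is contained in $\Gamma_0$.
\end{lem}
\begin{proof}
The group $C$ is hyperbolic relative to its cusp subgroups, and $\Gamma_0$ normalizes no non-trivial finite subgroup of $C$. By \cite[\S5]{Hul}, $\Gamma_0$ therefore contains loxodromic elements $\alpha,\beta$ whose axes lie in different $C$-orbits and have stabilizers $\langle\alpha\rangle$, $\langle\beta\rangle$ in $C$. Let $c_0=1,c_1,\dots,c_m$ represent the cosets of $\Gamma_0$, and put $\alpha_i=c_i\alpha c_i^{-1}$. Then $\alpha_0,\dots,\alpha_m,\beta$ represent distinct primitive closed geodesics in $\HH/\Gamma_0$. If this manifold has cusps, fill them along long slopes. By Thurston's hyperbolic Dehn surgery theorem \cite{Thur}, the curves still represent distinct primitive closed geodesics. In either case we obtain a quotient $\Pi$ of $\Gamma_0$ which is a closed hyperbolic 3-manifold group, and in which $\langle\alpha_0\rangle,\dots,\langle\alpha_m\rangle,\langle\beta\rangle$ is a malnormal family.

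For suitable arbitrarily large $n$, the group $\overline\Pi=\Pi/\langle\!\langle\alpha_1^n,\dots,\alpha_m^n\rangle\!\rangle$ is hyperbolic and virtually special. Apply the Dehn filling theorem \cite[Theorem 1.1]{Osi} to the whole family, leaving $\langle\alpha\rangle$ and $\langle\beta\rangle$ unfilled. It shows that for large $n$ these two groups embed in $\overline\Pi$ as distinct peripheral subgroups, and so intersect trivially. High powers of $\alpha$ and $\beta$ then generate a quasiconvex free subgroup of rank two in $\overline\Pi$. Compose the map $\Gamma_0\to\overline\Pi$ with a virtual retraction to this subgroup, and restrict to a finite index subgroup $\Gamma_1$ which is normal in $C$. This gives an epimorphism $\varphi:\Gamma_1\to F$ with $\varphi(\alpha^j)\neq1$ for some $\alpha^j\in\Gamma_1$.

If $c\in C\setminus\Gamma_0$, then $c\alpha^jc^{-1}\in\Gamma_1$ is conjugate in $\Gamma_0$ to $\alpha_i^j$ for some $i\geq1$. It has finite order in $\overline\Pi$, so it lies in $\ker\varphi$. Hence $c$ does not normalize $\ker\varphi$.
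\end{proof}

\begin{lem}\label{lem.W}
There are a finite index subgroup $\Gamma_2<\Gamma_0$ and an epimorphism $\varphi'$ from $\Gamma_2$ to a non-abelian free group $F'$, such that the pointwise stabilizer in $C$ of the space of virtual classes $W=\varphi'^*H^1(F';\Q)$ is exactly $\Gamma_2$.
\end{lem}
\begin{proof}
Let $K=\ker\varphi$, and let $R\subset\Gamma_0$ be its normalizer in $C$. There are finitely many conjugates $K'\neq K$ of $K$ in $C$. None is contained in $K$, because $\Gamma_1/K'\cong F$ and $F$ is Hopfian. Choose an element $\xi\in K'\setminus K$ for each $K'$. By M.~Hall's theorem, $\varphi(\xi)$ belongs to a basis of a finite index subgroup of $F$. Let $F'$ be a characteristic finite index subgroup of $F$ contained in all of these subgroups. Then each $\varphi(\xi)$ has a power which lies in $F'$ and is non-zero in $H_1(F';\Q)$.

The group $R$ acts by conjugation on $F=\Gamma_1/K$, and hence on $F'$. Let $\Gamma_2$ consist of the elements of $R$ which act on $F'$ by inner automorphisms, and let $\varphi':\Gamma_2\to\mathrm{Inn}(F')=F'$ be the resulting map. It extends the restriction of $\varphi$ to $\varphi^{-1}(F')$. So $\varphi'$ is onto and $\Gamma_2$ has finite index. Clearly $\Gamma_2$ fixes $W$ pointwise.

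Conversely, suppose that $c\in C$ fixes $W$ pointwise. If $c\notin R$, consider the element $\xi$ chosen for $K'=cKc^{-1}$. All classes in $cW$ vanish on $K'$, whereas some class in $W$ is non-zero on a power of $\xi$. This is a contradiction, so $c\in R$. Then $c$ induces an element of finite order in $\mathrm{Out}(F')$ which acts trivially on $H_1(F')$. The kernel of the action of $\mathrm{Out}(F')$ on $H_1(F')$ is torsion-free \cite{BT}, so $c\in\Gamma_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.faithful}]
Let $\Gamma_3=\bigcap_{c\in C}c\Gamma_2c^{-1}$. Let $L$ be the intersection of $H^1(\Gamma_3;\Z)$ with the rational span of the translates $cW$, and let $b$ be its rank. By Lemma \ref{lem.W}, $C/\Gamma_3$ acts faithfully on $L$. For a large prime $p$, it also acts faithfully on $L/pL$. Moreover $L/pL$ is spanned by the union $X$ of the translates of the subspace $W_p=(W\cap L)/p(W\cap L)$, which has dimension at least two. Put
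\[
\Lambda=\{\gamma\in\Gamma_3\mid\eta(\gamma)\equiv0 \bmod p\ \text{ for all }\eta\in L\},\qquad G=C/\Lambda,\qquad E=\Gamma_3/\Lambda.
\]
Then $E\cong(\Z/p)^b$ is dual to $L/pL$.

Let $\mathbb K$ be $\mathbb C$ or $\overline{\mathbb F}_2$, and identify $L/pL$ with the group of characters $E\to\mathbb K^\times$. The space $H^1(\Lambda;\mathbb K)$ is the direct sum of the eigenspaces of $E$, and $G$ permutes them according to its action on $L/pL$. These eigenspaces are the twisted cohomology groups $H^1(\Gamma_3;\mathbb K_\theta)$, for $\theta\in L/pL$. Each $\theta\in X$ factors through an epimorphism from $\Gamma_3$ to a non-abelian free group. Such a free group has non-zero $H^1$ with any one-dimensional coefficients, and inflation is injective on $H^1$. Since $X$ is closed under inversion, the eigenspace of every $\theta\in X$ is non-zero.

Let $g\in G$ be non-trivial. Suppose first that $g\in E$. Then $g$ is not killed by all of some translate of $W_p$, so $\theta(g)\neq1$ for at least $p^2-p$ characters $\theta\in X$. Hence the fixed space of $g$ in $H^1(\Lambda;\mathbb K)$ has codimension at least $p^2-p$. Since $g$ has odd order, it does not act as $-1$ on $H^1(\Lambda;\Q)$. Suppose next that $g\notin E$. Then $g$ does not fix some translate of $W_p$ pointwise, so it moves at least $p^2-p$ elements of $X$. It thus permutes at least $p^2-p$ non-zero summands in cycles of length at least two, and each of its eigenspaces has codimension at least $(p^2-p)/2$.

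This proves (1). It also shows that the proportion of elements of $H^1(\Lambda;\mathbb F_2)$ with non-trivial stabilizer is at most
\[
|G|\,2^{-(p^2-p)/2}=[C:\Gamma_3]\,p^b\,2^{-(p^2-p)/2}.
\]
This is less than one for large $p$, which proves (2).
\end{proof}

\subsection{Non-symmetric fibrations}
The following theorem contains both Theorem \ref{thm.cone} and the cases of equality in Theorem \ref{thm.sharp}.

\begin{thm}\label{thm.construct}
Let $\KK_0$ be a fibered cone of $M_0$, and let $C$ be a maximal lattice containing $\pi_1(M_0)$. There are coverings $M'\to M_0$ of arbitrarily large degree $n$, and double coverings $M\to M'$, with the following properties.
\begin{enumerate}
\item The manifold $M'$ has $\vol(M')/\vol(C)$ pairwise commensurable fibrations.
\item Of these, $n$ lie in the fibered cone containing the pull-back of $\KK_0$.
\item The pull-backs to $M$ of all the fibrations in {\rm(1)} are mutually non-symmetric.
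\end{enumerate}
\end{thm}
\begin{proof}
Apply Proposition \ref{prop.faithful}, with $\Gamma_0$ the normal core of $\pi_1(M_0)$ in $C$. Put $M'=\HH/\Lambda$, and let $\KK$ be its fibered cone containing the pull-back of $\KK_0$.

We first find a class $\omega\in\KK$ such that the stabilizer of $[\omega]$ in the whole commensurator $\CC$ is $\Lambda$. Let $\Lambda^*$ be the group of those $g\in\CC$ which act on the subspace $H^1(\Lambda;\Q)$ as $1$ or $-1$. It contains $\Lambda$ and stabilizes a fibered line, so it is a lattice by Lemma \ref{lem.dict}. It is normalized by $C$, so $C\Lambda^*$ is a lattice as well. The maximality of $C$ gives $\Lambda^*\subset C$, and Proposition \ref{prop.faithful} (1) gives $\Lambda^*=\Lambda$. By (L2), the union of all lattices containing $\Lambda$ consists of finitely many cosets $g\Lambda$. For each of them other than $\Lambda$, the equations $g\eta=\eta$ and $g\eta=-\eta$ define proper subspaces of $H^1(\Lambda;\Q)$. Choose a primitive class $\omega$ in the open cone $\KK$, outside these finitely many subspaces. By Lemma \ref{lem.dict} (2), the stabilizer of $[\omega]$ is $\Lambda$.

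The group $C/\Lambda$ acts on $M'$ by isometries, and the lines $c[\omega]$ for $c\in C/\Lambda$ are distinct. This proves (1). The deck group $\pi_1(M_0)/\Lambda$ has order $n$. It fixes the pull-back of $\KK_0$ and hence preserves $\KK$. This proves (2).

Let $\psi\in H^1(\Lambda;\mathbb F_2)$ have trivial stabilizer in $C/\Lambda$. Put $\Gamma=\ker\psi$ and $M=\HH/\Gamma$. Suppose that $gc[\omega]=c'[\omega]$ with $g\in N(\Gamma)$ and $c,c'\in C$. Then $g\in c'\Lambda c^{-1}\subset C$. So $g$ normalizes both $\Lambda$ and $\Gamma$, which means that it fixes $\psi$. Hence $g\in\Lambda$, and $c[\omega]=c'[\omega]$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cone}]
Choose a maximal lattice containing $\pi_1(M_0)$, and pull back to $M$ the $n$ fibrations in Theorem \ref{thm.construct} (2).
\end{proof}

\begin{proof}[Proof of the cases of equality in Theorem \ref{thm.sharp}]
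Let $C$ be the cocompact lattice of covolume $v_0/2$, which is maximal by (L1). By \cite{Ago}, it contains the group of a closed fibered manifold $M_0$ with finite index. Theorem \ref{thm.construct} gives closed manifolds of arbitrarily large volume with
\[
\nu(M')\geq\frac{2\vol(M')}{v_0},\qquad \nu_s(M)\geq\frac{2\vol(M')}{v_0}=\frac{\vol(M)}{v_0}.
\]
By the upper bounds, these are equalities once the volume is large.
\end{proof}

\begin{rmk}
In the same way, both bounds of Theorem \ref{thm.class} are attained infinitely often in every commensurability class which contains a lattice of covolume $v/\epsilon$. This includes all non-arithmetic classes and all classes with $\epsilon=1$. In the other classes they are attained up to a factor of at most two.
\end{rmk}

\subsection{Euler characteristics of the fibers}
We end with the proof of Theorem \ref{thm.genus}. Let $\tau(d)$ be the number of divisors of $d$. Wigert's theorem \cite[Theorem 317]{HaW} states that $\tau(d)\leq\exp\big((\log2+o(1))\log d/\log\log d\big)$.

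\begin{proof}[Proof of Theorem \ref{thm.genus}]
We begin with the upper bound. Let $\omega$ be a fibered class on $M=\HH/\Gamma$, and let $\Lambda=\{g\in\CC\mid g\omega=\omega\}$. This is a lattice by Lemma \ref{lem.dict}, and $\omega\in H^1(\Lambda;\Q)$. Let $K$ be the kernel of $\omega:\Lambda\to\Q$. It is a finite extension of the fiber group, so it has a rational Euler characteristic $\chi(K)$. Put $d=[\Lambda:\Gamma]\leq2\vol(M)/v_0$.

Any commensurable fibration on $M$ has the form $g[\omega]$. Since $\Gamma$ fixes $g\omega$, the group $\Gamma'=g^{-1}\Gamma g$ lies in $\Lambda$, with index $d$. The fiber group of $g[\omega]$ is conjugate to $K\cap\Gamma'$, and $[K:K\cap\Gamma']=[K\Gamma':\Gamma']$ divides $d$. So the Euler characteristic of the fiber is $f\chi(K)$ for a divisor $f$ of $d$. There are at most $\tau(d)$ such values, and Wigert's theorem gives the upper bound.

For the lower bound, fix $M_0$ and $\KK_0$. By Lemma \ref{lem.free}, there is a finite cover $M_1$ of $M_0$ whose group maps onto the free group of rank two. For each $n\geq1$, a cover of $M_1$ of degree $n$ then has a group which maps onto the free group of rank $n+1$, and through it onto $Q=\{\pm1\}^n$. Let $M_2$ be the corresponding further cover, with deck group $Q$. As in the proof of Proposition \ref{prop.faithful}, every character of $Q$ occurs in $H^1(M_2;\Q)$. So there are primitive classes $\eta_1,\dots,\eta_n\in H^1(M_2;\Z)$ with $s\eta_j=s_j\eta_j$ for all $s=(s_1,\dots,s_n)\in Q$. Let $\eta_0$ be a primitive class on the ray through the pull-back of a rational class in $\KK_0$. It is fixed by $Q$.

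Let $p_1,\dots,p_n$ be the first $n$ odd primes and let $m=p_1\cdots p_n$. For a large integer $a$ coprime to $m$, the $2^n$ classes
\[
\omega_s=a\eta_0+\sum_{j=1}^ns_j\frac m{p_j}\eta_j\qquad(s\in Q)
\]
lie in the fibered cone of $\eta_0$. They form a $Q$-orbit, so they are pairwise commensurable, and their fibers have a common Euler characteristic $\chi_0<0$. Write $\omega=\omega_{(1,\dots,1)}$. We have
\[
\omega_s\equiv a\eta_0+s_j\frac m{p_j}\eta_j\pmod{p_j}.
\]
The classes $\eta_0$ and $\eta_j$ are linearly independent modulo $p_j$, since they are non-zero eigenvectors for different characters of $Q$. Hence, modulo $p_j$, the classes $\omega_s$ and $\omega$ are equal and non-zero if $s_j=1$, and are linearly independent if $s_j=-1$. It follows that $\omega$ vanishes modulo $p_j$ on the fiber group $\ker\omega_s<\pi_1(M_2)$ if and only if $s_j=1$.

Let $M\to M_2$ be the cyclic cover of degree $m$ defined by $\omega$ modulo $m$. The image of $\ker\omega_s$ in $\Z/m$ has order $\prod_{s_j=-1}p_j$. So the pull-back of $\omega_s$ to $M$ has a fiber of Euler characteristic
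\[
\chi_0\prod_{s_j=-1}p_j .
\]
These $2^n$ numbers are distinct. The $2^n$ fibrations are pairwise commensurable, and they lie in the fibered cone containing the pull-back of $\KK_0$.

The volume of $M$ is $V_n=n2^nm\vol(M_1)$, and $\log V_n\sim n\log n$ by the prime number theorem. Given a large $V$, choose $n$ with $V_n\leq V<V_{n+1}$. Then $n\sim\log V/\log\log V$, so $2^n$ has the required size.
\end{proof}

\end{document}
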